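\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\newcommand{\av}{\mathrm{av}}

\title{On the list version of the Borodin--Kostochka conjecture for
claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The list version of the Borodin--Kostochka conjecture asserts that a
graph with maximum degree $\Delta\ge 9$ and no clique of size $\Delta$
is $(\Delta-1)$-choosable.  Cranston and Rabern proved this for
claw-free graphs with $\Delta\ge 69$, and reduced the remaining
claw-free cases to line-graphs of multigraphs.  We settle the case of
line-graphs.  It follows that the conjecture holds for all claw-free
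graphs, where the threshold $9$ is best possible.
\end{abstract}

\section{Introduction}

Graphs and multigraphs in this paper are finite and loopless.  The
chromatic number, clique number and maximum degree of a graph $G$ are
written $\chi(G)$, $\omega(G)$ and $\Delta(G)$.  Suppose that every
vertex $v$ is given a set $L(v)$ of colors, called its \emph{list}.  An
\emph{$L$-coloring} is a proper coloring in which each vertex takes a
color from its own list.  The \emph{choice number} $ch(G)$ is the least
$k$ such that an $L$-coloring exists whenever all lists have size $k$.
This parameter is due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and
Taylor \cite{ERT}, who extended Brooks' theorem to it.

\begin{theorem}[\cite{ERT,Viz}]\label{thm:brooks}
If $\Delta(G)\ge 3$, then $ch(G)\le\max\{\omega(G),\Delta(G)\}$.
\end{theorem}

In 1977, Borodin and Kostochka \cite{BK} conjectured that
$\chi(G)\le\max\{\omega(G),\Delta(G)-1\}$ whenever $\Delta(G)\ge 9$.
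Reed \cite{Reed} proved this for very large maximum degree, and Chen
\cite{Chen} recently did so for $\Delta(G)\ge 750$.  The same bound is
expected to hold for the choice number (see \cite{CR2}).

\begin{conjecture}\label{conj:bk}
If $\Delta(G)\ge 9$, then $ch(G)\le\max\{\omega(G),\Delta(G)-1\}$.
\end{conjecture}

Choi, Kierstead and Rabern \cite{CKR} established
Conjecture~\ref{conj:bk} for sufficiently large maximum degree.
Dvo\v{r}\'ak, Kang and Mik\v{s}an\'{\i}k \cite{DKM} obtained it for
$\Delta(G)\ge 3\cdot 10^9$, even for correspondence coloring.

A graph is \emph{claw-free} when none of its vertices has three
pairwise non-adjacent neighbors.  The basic examples are the
line-graphs of multigraphs.  Cranston and Rabern \cite{CR1} proved the
original Borodin--Kostochka conjecture for claw-free graphs.  For the
list version they obtained the following.

\begin{theorem}[Cranston and Rabern \cite{CR2}]
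Conjecture~\ref{conj:bk} holds for every claw-free graph $G$ with
$\Delta(G)\ge 69$.
\end{theorem}

This left open the range $9\le\Delta(G)\le 68$, even for line-graphs.
We close the gap, by an argument that covers all $\Delta(G)\ge 9$.

\begin{theorem}\label{thm:main}
Every claw-free graph $G$ with $\Delta(G)\ge 9$ satisfies
$ch(G)\le\max\{\omega(G),\Delta(G)-1\}$.
\end{theorem}

The number $9$ cannot be lowered: the line-graph of a $5$-cycle with
all edges tripled has $\Delta=8$, $\omega=6$ and $\chi=8$.

We rely on the following reduction.  It combines Theorem~5.6 of
\cite{CR1}, which passes from claw-free graphs to quasi-line graphs,
with Section~2 of \cite{CR2}, which passes from quasi-line graphs to
line-graphs and only needs $\Delta\ge 9$.

\begin{theorem}[Cranston and Rabern \cite{CR1,CR2}]\label{thm:red}
Suppose that $ch(G)\le\Delta(G)-1$ for every line-graph $G$ of a
multigraph with $\Delta(G)\ge 9$ and $\omega(G)<\Delta(G)$.  Then the
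same holds for every claw-free graph with these two properties.
\end{theorem}

Our treatment of line-graphs is modeled on the way Gravier, Maffray and
Pastor \cite{GMP} list-color claw-free perfect graphs with
$\omega\le 4$.  (The restriction on $\omega$ has since been removed
\cite{MNS}.)  They apply Galvin's theorem \cite{Gal} to an underlying
bipartite multigraph and color the remaining pieces afterwards.  For
each piece they show that a coloring which fails to extend has a very
special form, and they modify the instance near the piece so that this
form cannot arise.

Here the bipartite multigraph is a cut of the root multigraph, and the
pieces are paths and cycles that lie on one side of the cut.  In place
of the fixed auxiliary graphs of \cite{GMP}, we run Galvin's argument
one color at a time, as in on-line list-coloring \cite{Sch}, and we
identify the two ends of a path for as long as is needed to exclude
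the bad colorings.

\medskip

From now on we color edges.  The \emph{neighbors} of an edge are the
other edges that share an end with it.  The set of all edges joining
two adjacent vertices is a \emph{class}.  A class of size two is a
\emph{double}, and a class of size three is a \emph{triple}.  The
degree $d(v)$ counts edges with multiplicity.

\begin{definition}[Ranking]
A \emph{ranking} of a multigraph consists of a linear order on the
edges at each vertex.  An edge $f$ \emph{precedes} an edge $e$ if it
comes before $e$ at some common end.
\end{definition}

Besides the matching theorems of Hall and K\H{o}nig, we need the stable
matching theorem, in the form used in \cite{Gal}.

\begin{theorem}[Gale and Shapley \cite{GS}]\label{thm:gs}
Every bipartite multigraph with a ranking has a matching $M$ such that
each edge outside $M$ is preceded by an edge of $M$.
\end{theorem}

\section{Bipartite multigraphs}

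The first lemma underlies the local form of Galvin's theorem due to
Borodin, Kostochka and Woodall \cite{BKW}.  We include the short proof.

\begin{lemma}\label{lem:rank}
Every bipartite multigraph has a ranking in which each edge $uv$ is
preceded by at most $\max\{d(u),d(v)\}-1$ edges.
\end{lemma}
\begin{proof}
We use induction on the number of edges.  Discard isolated vertices,
and let $X,Y$ be the two sides, with $|Y|\le|X|$.  Let $X'$ be a minimal
non-empty subset of $X$ with $|N(X')|\le|X'|$.  By Hall's theorem there
is a matching $M$ of $X'$ onto $N(X')$.  Rank the other edges by
induction, and put each edge of $M$ first at its end in $X$ and last at
its end in $Y$.  The edges of $M$ satisfy the bound.  Any other edge
gains at most one predecessor, and only if it has an end in $X'$.  In
that case $M$ covers both its ends, so its bound also increases by one.
\end{proof}

Let $S$ be a bipartite multigraph with a ranking and with lists on its
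edges.  We color $S$ in \emph{rounds}, one for each color.  At the start
of the round of color $c$ we may \emph{block} some vertices, and we may
\emph{tie} some disjoint pairs of vertices, where tied vertices must lie
on the same side of $S$.  These decisions may depend on earlier rounds.

Now take the uncolored edges that have $c$ in their list and have no
blocked end.  Identify each tied pair, and order the edges at the new
vertex in any way that extends the two given orders.  The result is
still bipartite.  We give color $c$ to a matching provided by
Theorem~\ref{thm:gs}, and we say that the ends in $S$ of its edges
\emph{receive} $c$.  Thus a blocked vertex does not receive $c$, and at
most one vertex of a tied pair does.  A vertex is \emph{charged} in
this round if it is blocked or is tied to a vertex that receives $c$.

\begin{lemma}\label{lem:rounds}
If the number of edges that precede $e$, plus the total number of
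charges to the two ends of $e$, is less than $|L(e)|$, then $e$ gets a
color.
\end{lemma}
\begin{proof}
Suppose that $e$ stays uncolored.  In the round of each color of
$L(e)$, either an end of $e$ is charged or an edge that precedes $e$ is
colored.  No edge is colored twice, so this contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:oddpath}
Let $B_1,\ldots,B_m$ be the successive classes of a path with all edges
doubled, where $m\ge 3$ is odd.  If the lists have size at least $3$ on
$B_1\cup B_m$ and at least $4$ elsewhere, then the edges can be colored
from their lists.
\end{lemma}
\begin{proof}
For odd $i$, order the two edges of $B_i$ in the same way at both ends.
For even $i$, write $B_i=\{e,e'\}$; put $e$ first and $e'$ last at one
end, and $e'$ first and $e$ last at the other.  Each edge is preceded by
at most three edges, and by at most two if it lies in $B_1\cup B_m$.
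Apply Lemma~\ref{lem:rounds} with no blocking or tying.
\end{proof}

\section{Paths and cycles}

In this section $H$ is a multigraph in which every edge $e$ has a list
$L(e)$ of size $k$ and has $k-1+t(e)$ neighbors, where $t(e)\le 2$.

Consider a partial $L$-coloring and an uncolored edge $e$.  A color of
$L(e)$ is \emph{available} for $e$ if no neighbor of $e$ has it.  The
\emph{saving} $\sigma(e)$ is the number of colored neighbors of $e$
minus the number of colors of $L(e)$ that they use.  It is non-negative
and never decreases when more edges are colored.  If $n(e)$ is the
number of uncolored neighbors of $e$, then the number of available
colors is
\[
\av(e)=n(e)+\sigma(e)+1-t(e). \tag{$*$}
\]
So $e$ can be colored whenever $n(e)+\sigma(e)\ge t(e)$.  We use this
fact throughout.

A pair of parallel edges is \emph{split} if their lists together
contain at least $k+2$ colors.  If a pair $\{e,e'\}$ is not split, then
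any two colors of $L(e)$ can be distributed to $e$ and $e'$, because at
most one of them is missing from $L(e')$.  When we color such a pair we
therefore assume that its two lists are equal.

\begin{definition}[Chain]
A \emph{chain} is a sequence $B_1,\ldots,B_m$, with $m\ge 2$, in which
$B_i$ is a set of edges joining vertices $x_{i-1}$ and $x_i$.  The
vertices $x_0,\ldots,x_m$ are distinct (the chain is \emph{open}),
except that we allow $x_0=x_m$ when $m\ge 5$ is odd (the chain is
\emph{closed}).  The chain is \emph{thin} if each $B_i$ is a single
edge $e$ with $t(e)\le 1$, and \emph{thick} if each $B_i$ is a pair.
\end{definition}

The set $B_i$ need not be a whole class.  We write $L_i$ for its list;
if $B_i$ is split, $L_i$ is one of its two lists.  In the next
definition and the two lemmas after it, the edges of the chain are
uncolored and all other edges at $x_0,\ldots,x_m$ are colored.  We let
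$C_i$ be the set of colors that appear at $x_i$.

\begin{definition}[Window]
Let $c$ be a color that is on no edge parallel to an edge of the chain.
Let $0\le a\le b\le m+1$, with $b-a$ even, and with $b\le m$ if the
chain is closed.  When $a<b$, we call $(a,b)$ a \emph{window} for $c$
if:
\begin{itemize}
\item
$c\in L_i$ for all $i$ with $a<i<b$;
\item
if $a=0$ then $c\notin C_0$, and otherwise $c\notin L_a$ or
$c\in C_{a-1}$;
\item
if $b=m+1$ then $c\notin C_m$, and otherwise $c\notin L_b$ or
$c\in C_b$.
\end{itemize}
We call $(a,a)$ a window for $c$ if $1\le a\le m$ and at least two of
the statements $c\notin L_a$, $c\in C_{a-1}$, $c\in C_a$ are true.  The
\emph{parity} of a window is that of $a$.
\end{definition}

\begin{lemma}\label{lem:windows}
\begin{itemize}
\item[(i)]
If a thin open chain has a window, then the coloring extends to it.
\item[(ii)]
Suppose that a thick chain has windows of the same parity for two
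distinct colors, and that no $B_i$ with $i$ in either window is split.
Then the coloring extends to the chain, unless the chain is closed and
each of $(1,1)$ and $(m,m)$ is a window for one of the two colors.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(a,b)$ be a window for $c$, and let $a<i<b$ with $i-a$ odd.  If
$c\in C_{i-1}$ then $(a,i-1)$ is a window for $c$, and if $c\in C_i$
then so is $(i+1,b)$.  After shrinking the window, we may thus assume
that $c$ is available on $B_{a+1},B_{a+3},\ldots,B_{b-1}$.  Give color
$c$ to one edge of each of these sets.  This color now contributes to
the saving of every edge of $B_a,B_{a+2},\ldots,B_b$, where the indices
$0$ and $m+1$ are ignored.

In case (i), color the edges outside the window in order, starting from
the two ends of the chain.  Each has an uncolored neighbor at its turn.
The remaining edges have positive saving and can be colored last.

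In case (ii), do the above for both windows, which become $(a,b)$ and
$(a',b')$.  This is possible because they have the same parity and
different colors, and the two contributions to the savings add up.  If
the intervals $[a,b]$ and $[a',b']$ meet, let $I$ be their intersection.
Otherwise assume $b<a'$ and let $I=[b,a']$.

Color the sets $B_i$ with $i\notin I$ in order, from the two ends
towards $I$.  When we reach $B_i$, the next set towards $I$ either has
two uncolored edges, or has one and then the edges of $B_i$ have
positive saving.  So this succeeds.

If the windows meet, every remaining edge has saving at least $2$, and
we are done.  Otherwise the pairs $B_b,\ldots,B_{a'}$ remain.  They form
a doubled path of odd length, except when the chain is closed, $b=1$
and $a'=m$, which is the stated exception.  By $(*)$ the edges of
$B_b\cup B_{a'}$ have at least three available colors and the others at
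least four.  So Lemma~\ref{lem:oddpath} applies.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that a thick open chain has a split pair $B_j$ and that the
coloring does not extend to the chain.  Then no other $B_i$ is split,
and one of the two choices of $L_j$ admits no window.
\end{lemma}
\begin{proof}
We can color $B_1,\ldots,B_{j-1}$ greedily in this order, and likewise
$B_m,\ldots,B_{j+1}$.  The pair $B_j$ has at most $k$ neighbors outside
itself, and its lists contain at least $k+2$ colors.  As it cannot be
colored, these neighbors have distinct colors, which form exactly one of
its two lists.  Hence, once the pairs after $B_j$ are colored, at most
two sets of colors can occur on $B_{j-1}$ (if $j>1$).

For $i<j$, call $B_i$ \emph{flexible} if at least three sets of colors
occur on it among the colorings of $B_1,\ldots,B_i$.  Each edge of $B_i$
has at least two available colors at its turn.  If they ever have three
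available colors between them, then $B_i$ is flexible.

Suppose that $B_i$ is flexible, that $i+1<j$, and that $B_{i+1}$ is not
flexible.  Let $T$ be the set of colors available for an edge of
$B_{i+1}$ before the chain is colored; so $|T|\ge 4$.  Whenever $B_i$
gets the set $P$, the set $T\setminus P$ has size two and is the set of
colors of $B_{i+1}$.  In particular $P\subset T$, so distinct sets $P$
give distinct sets on $B_{i+1}$, a contradiction.  Since $B_{j-1}$ is not
flexible, no $B_i$ with $i<j$ is.  The same argument applies after
$B_j$.

So, for $i\ne j$, the two edges of $B_i$ have the same two available
colors at their turn, and by $(*)$ their saving is then zero.  In
particular their lists are equal.  Let $L_j$ be the list of $B_j$ that
its neighbors use up.

Suppose that $(a,b)$ is a window for a color $c$.  Mark $x_i$ if
$c\in C_i$, or if $i<j$ and $c$ is on $B_i$, or if $i\ge j$ and $c$ is
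on $B_{i+1}$.  By the above, exactly one of $x_{i-1},x_i$ is marked when
$c\in L_i$, and neither is marked when $c\notin L_i$.  This excludes
$a=b$.  If $a<b$, the last two conditions on a window show that $x_a$
and $x_{b-1}$ are unmarked.  But marked and unmarked vertices alternate
from $x_a$ to $x_{b-1}$, and $b-1-a$ is odd, a contradiction.
\end{proof}

The next lemma shows that windows can be forced by acting only on the
ends of an open chain.  The sets $K_0,K_m$ stand for the colors of
precolored edges.

\begin{lemma}\label{lem:steer}
Let $\tau\in\{1,2\}$.  Consider an open chain with lists
$L_1,\ldots,L_m$ whose ends $x_0,x_m$ lie on the same side of a
bipartite multigraph $S$, and let $x_0$ have degree at least $2\tau-1$
in $S$.  Let $K_0,K_m$ be sets of colors in whose rounds $x_0,x_m$
respectively are blocked.  There is a rule for further blocking and
tying of $x_0,x_m$ that charges each of them at most $\tau$ more times
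and has the following property.

If all edges of $S$ get colored, then there are $\tau$ distinct colors
with windows of the same parity, whatever $C_1,\ldots,C_{m-1}$ are.
Here we assume that these colors are put on no edge parallel to the
chain, and that, for $i\in\{0,m\}$, each of them is in $C_i$ exactly
when it is in $K_i$ or is received by $x_i$.  The property persists if
$x_0,x_m$ are also blocked or tied in other rounds.
\end{lemma}
\begin{proof}
For a color $c\notin K_0$, let $b(c)$ be the least $i$ with
$c\notin L_i$.  If there is no such $i$, let $b(c)=m$ when $c\in K_m$,
and $b(c)=m+1$ otherwise.  Call $c$ even or odd according to the parity
of $b(c)$.

First suppose that there are $\tau$ even colors.  In the round of each
of $\tau$ such colors $c$, block $x_0$, and also block $x_m$ if
$b(c)=m+1$.  Then $(0,b(c))$ is a window for $c$.

Now suppose that there are fewer than $\tau$ even colors.  Then $x_0$
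receives at least $\tau$ odd colors.  For each of them $(1,b(c))$ is a
window, unless $b(c)=m+1$ and $x_m$ also receives $c$.  So we tie $x_0$
and $x_m$ in the rounds of the odd colors with $b(c)=m+1$, which exist
only if $m$ is even.  We stop doing so as soon as one of $x_0,x_m$ has
received $\tau$ colors in these rounds.  Thus each is charged at most
$\tau$ times.

If we never stop, or if we stop because of $x_0$, then $\tau$ colors
have odd windows.  If we stop because of $x_m$, then $\tau$ colors lie
in all the lists and in $C_m\setminus C_0$, and $(0,m)$ is a window for
each of them.
\end{proof}

\section{Line-graphs}

We now have the tools to treat line-graphs of multigraphs.

\begin{theorem}\label{thm:line}
Let $k\ge 8$.  Let $H$ be a multigraph in which every edge has at most
$k+1$ neighbors and no $k+1$ edges are pairwise adjacent.  Then the
edges of $H$ can be colored from any lists of size $k$.
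\end{theorem}
\begin{proof}
Let $H$, with lists $L$, be a counterexample with the fewest edges and
no isolated vertex.  Every proper subset of its edges can be colored,
so every edge has at least $k$ neighbors.  Thus each class $B$, with
ends $u,v$, has a value $t(B)\in\{1,2\}$, and
\[
d(u)+d(v)=k+|B|+t(B).
\]
Also, every vertex has degree at most $k$.

\medskip

We first exclude a few local configurations.  Arguments of this kind,
and the bound on the size of a class, go back to \cite{CR1,CR2}.

Let $B$ be a class with ends $u,v$, and let $t=t(B)$.  A \emph{pairing}
of $B$ is a sequence of $t$ disjoint pairs $(f_i,g_i)$ of non-adjacent
edges, with $f_i$ at $u$ and $g_i$ at $v$.  There are $k+t$ edges at $u$
or $v$, and at most $k$ of them are pairwise adjacent, so a pairing
exists by K\H{o}nig's theorem.  A set $Z$ of edges, disjoint from $B$
and from the pairing, is \emph{admissible} if each of its edges is
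adjacent to $B$, or to two edges of $Z$ that are adjacent to $B$.  Let
$\eta_i$ count the edges of $Z$ that are adjacent to both $f_i$ and
$g_i$, or to one of them but not to $B$.  We claim that:
\begin{equation}\label{pairing}
\longbox{If $|B|\ge 3$, or $B$ is a double that is not split, then
there is no pairing and admissible set with $|B|+\eta_i\ge 4-t+i$ for
all $i$.}
\end{equation}
Suppose that there is.  If $|B|=2$, let $e$ be either edge of $B$.
Otherwise choose $e,e',e''\in B$ so that either their three lists are
equal or $L(e')\ne L(e'')$.  Color all edges outside $B$, $Z$ and the
pairing.

We color the pairs in order, so that $\sigma(e)\ge i$ after step $i$.
Both $f_i$ and $g_i$ have an available color, since $B$ is uncolored.
So we may assume that $\sigma(e)=i-1$ before step $i$.  Every other edge
at $u$ or $v$ is adjacent to $f_i$ or $g_i$, and the edges of $B$ are
adjacent to both.  Hence $n(f_i)+n(g_i)\ge n(e)+|B|-1+\eta_i$, and
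$(*)$ gives
\[
\av(f_i)+\av(g_i)\ge n(e)+|B|-3+\eta_i>n(e)+i-t=\av(e).
\]
So $f_i$ and $g_i$ have a common available color, or one of them has an
available color that is not available for $e$.  Either way we can color
them so that $\sigma(e)$ increases.

Next color $Z$, starting with the edges not adjacent to $B$.  If
$|B|=2$, its edges now have two available colors.  If $|B|\ge 3$, color
$B\setminus\{e,e',e''\}$.  Then $\av(e)\ge 3$, and $e',e''$ each have an
available color.  If they had only one between them, their savings
would be zero and their lists equal; then both lists would equal
$L(e)$, which is absurd.  So we can color $e',e''$ and then $e$.  This
contradiction proves (\ref{pairing}).

\medskip

Taking $Z=\emptyset$ in (\ref{pairing}) gives the first half of the
next claim.
\begin{equation}\label{mult}
\longbox{Every class has at most three edges, and every triple contains
a pair that is not split.}
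\end{equation}
For the second half, color all edges outside a triple.  Its neighbors
use at most $k-1$ colors.  If all its pairs were split, each of its
edges would have an available color and any two would have three between
them, so Hall's theorem would complete the coloring.  Thus (\ref{mult})
holds.

\begin{equation}\label{triangle}
\longbox{No three vertices of degree at least $6$ are pairwise joined by
classes of size at least two.}
\end{equation}
Suppose that $u,v,w$ are such vertices.  First let the class $B$ between
$u$ and $v$ be a triple.  The triangle has at most $k$ edges, so $t(B)$
edges at $u$ or $v$ lie outside it.  Pair those at $u$ with edges $vw$,
and those at $v$ with edges $uw$.  Say that the last pair uses an edge
$vw$.  Some edge $uw$ is in no pair, and taking it as $Z$ contradicts
(\ref{pairing}).

So the three classes are doubles.  Suppose that one of them, say the
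class $B$ between $u$ and $v$, is not split.  Pair $t(B)$ edges at $u$
outside the triangle with edges $vw$, and let $Z$ consist of the two
edges $uw$.  This again contradicts (\ref{pairing}).  So all three are
split.  Color the edges outside the triangle.  Each of its six edges has
at least four available colors, and each class has at least six.  Hall's
theorem completes the coloring.  Thus (\ref{triangle}) holds.

\begin{equation}\label{triples}
\longbox{No vertex of degree at least $7$ is joined by triples to two
vertices of degree at least $5$.}
\end{equation}
Suppose that $u$ is joined in this way to $v$ by $B$ and to $v'$ by
$B'$.  Let $g=uw$ be a further edge at $u$.  If all edges at $v$ outside
$B$ end at the same vertex $z\in\{v',w\}$, then any pairing of $B$, with
an edge $uz$ as $Z$, contradicts (\ref{pairing}).

Otherwise $v$ has distinct edges $p,p'$ outside $B$ such that $p$ does
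not end at $w$ and $p'$ does not end at $v'$.  Pick $f\in B'$.  Take
$(f,p')$ as the last pair, preceded by $(g,p)$ if $t(B)=2$.  Let $h$ be
an edge at $v'$ outside $B'\cup\{p\}$.  The set
$(B'\setminus\{f\})\cup\{h\}$ is admissible, and $h$ is counted in
$\eta_t$ whether or not it ends at $v$.  This contradicts
(\ref{pairing}).  Thus (\ref{triples}) holds.

\medskip

Now we choose the cut.  Define the integer $D\ge 6$ by
$k\in\{2D-4,2D-3\}$.  Call a class $B$ \emph{light}, \emph{medium} or
\emph{heavy} according as $|B|+t(B)$ is $2$, is $3$, or is at least $4$.
So a light class is a single edge with $t=1$, and a heavy class is a
double or a triple.  Give a heavy class weight $3/2$, and give any other
class weight equal to its size.

When $k$ is odd, the vertices of degree $D$ are called \emph{middle};
when $k$ is even there is no middle vertex.  Put each non-middle vertex
in $X$ if its degree is less than $D$, and in $Y$ otherwise.  Distribute
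the middle vertices so that the total weight of the classes between $X$
and $Y$ is maximum.  (A maximum cut is used for a similar purpose in
\cite{BKW}.)  The edges between $X$ and $Y$ are \emph{cut} edges, and
they form a bipartite multigraph $S$.  The formula for $d(u)+d(v)$ and
(\ref{mult}) leave only the following uncut classes:
\begin{itemize}
\item
Light classes inside $X$.  Their ends have degrees $D-1,D-1$ if $k$ is
even, and $D-1,D$ if $k$ is odd.
\item
Medium classes between middle vertices.
\item
Heavy classes inside $Y$.  Their ends have degrees $D,D$ or $D,D+1$ if
$k$ is even, and $D,D+1$ or $D+1,D+1$ or $D,D+2$ if $k$ is odd.
\end{itemize}
We claim that:
\begin{equation}\label{middle}
\longbox{A middle vertex has at least three cut edges, and at least four
if it is an end of a cut heavy class.}
\end{equation}
At a middle vertex $x$ the uncut weight is at most the cut weight.  If
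$x$ has at most two cut edges, its uncut weight is at most $2$, so it
has at most three uncut edges.  Suppose that $x$ has exactly three cut
edges, including a heavy class.  Then its cut weight is at most $5/2$.
All heavy classes at $x$ lead to non-middle vertices of $Y$, so all of
them are cut.  Hence $x$ has at most two uncut edges.  In both cases
$d(x)\le 5$, a contradiction.  Thus (\ref{middle}) holds.

\medskip

Consider the simple graph whose edges are the uncut light and heavy
classes.  Call its components with at least two edges \emph{pieces}.
The classes of a piece are all light or all heavy, and distinct pieces
are vertex-disjoint.  We \emph{precolor} the uncut edges that lie in no
piece.  Their ends have cut edges, so this is possible by the minimality
of $H$.  A vertex of a piece can have precolored edges only if it is
middle.

In each piece we select a \emph{core}.  If the piece has an even cycle,
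the core is such a cycle.  If not, and the piece has two leaves, the
core is a path between two leaves.  In the remaining case every block of
the piece is an edge or an odd cycle, so there is an odd cycle with at
most one vertex incident with other classes of the piece.  This cycle is
the core, and we call its other vertices \emph{private}.  A heavy odd
cycle has length at least $5$ by (\ref{triangle}).

In each triple of a core we keep a pair that is not split, and we call
the third edge \emph{extra}.  Without the extra edges, a path core is an
open chain and a heavy odd cycle is a closed chain.  The ends of a path
core have at least three cut edges, by (\ref{middle}) or by their
degrees.

\medskip

We color $S$ in rounds.  Each vertex is blocked in the rounds of the
colors of its precolored edges.  The cores give the following additional
rules.
\begin{itemize}
\item[(a)]
For a light path, use Lemma~\ref{lem:steer} with $\tau=1$.
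\item[(b)]
For a heavy path with no split pair, use Lemma~\ref{lem:steer} with
$\tau=2$.  If it has exactly one split pair, use the lemma with $\tau=1$
twice in parallel, once for each list of that pair.
\item[(c)]
Consider a light odd cycle; this occurs only for even $k$.  There is at
most one family of sets $Q$ and $(A_x)$ such that $L(xy)$ is the
disjoint union of $Q,A_x,A_y$ for every edge $xy$ of the cycle.  Indeed,
as the cycle is odd, $Q$ must be the set of colors common to all its
lists.  Any other color is missing from some $L(xy)$, hence from $A_x$,
and this determines its occurrences all around the cycle.  Fix a private
vertex $v$.  If the family exists and $A_v\ne\emptyset$, block $v$ in the
round of one color of $A_v$.
\item[(d)]
Consider a heavy odd cycle, written as a closed chain $B_1,\ldots,B_m$
that starts at a private vertex $v$.  Let $b(c)$ be the least $i\le m-1$
with $c\notin L_i$, and $b(c)=m$ if there is none.  Call $c$ \emph{even
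at $v$} if $b(c)$ is even and no precolored edge at $v$ has color $c$.
To \emph{treat} $v$ is to block it in the rounds of two colors that are
even at $v$, or of all such colors if there are fewer than two.  If the
cycle has no split pair, treat all its private vertices.  If it has
exactly one, treat one private end of that pair, numbering the chain so
that the split pair is $B_m$.
\end{itemize}
No rule is needed for the other cores.  We claim that:
\begin{equation}\label{cutcolored}
\mbox{The rounds can be run so that all edges of $S$ get colored.}
\end{equation}
Let $S_1$ consist of the cut triples with $t=2$, and let
$S_0=S\setminus S_1$.  Both ends of a triple in $S_1$ have degree at
least $5$.  Its end in $Y$, which we call its \emph{host}, has degree at
least $D+2$.  By (\ref{triples}) a host is in no other triple with
$t=2$, and so it has no uncut edge.  Rank $S_0$ by
Lemma~\ref{lem:rank}.  Put each triple of $S_1$ first at its host and
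after all edges of $S_0$ at its other end.

Let $s(v)$ be the degree of $v$ in $S_0$.  Let $r(v)=3$ if $v$ is a
host, and otherwise let $r(v)$ be the number of charges to $v$.  A vertex
is charged at most as many times as it has uncut edges, so
$s(v)+r(v)\le d(v)$.  In particular, an edge of $S_1$ is colored by
Lemma~\ref{lem:rounds}: its predecessors and charges all come from its
end in $X$, and they number at most $k-1$.

Now let $uv$ be an edge of $S_0$ and let $B$ be its class, so
$|B|+t(B)\le 4$.  We check that $r(v)\le k-d(u)$.
\begin{itemize}
\item
If $v$ is middle, it has at least $|B|+t(B)$ cut edges by
(\ref{middle}).  So $r(v)\le d(v)-|B|-t(B)=k-d(u)$.
\item
If $v\in Y$ is not middle, then $r(v)\le 3$, while $k-d(u)\ge D-3\ge 3$
because $u\in X$.
\item
If $v\in X$ is not middle and $r(v)>0$, then $r(v)=1$ and
$d(v)=D-1\ge 5$.  So $d(u)\le k+4-5=k-1$.
\end{itemize}
The same holds with $u$ and $v$ exchanged, so we may assume that
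$s(u)\ge s(v)$.  The predecessors of $uv$ and the charges to its ends
number at most
\[
s(u)-1+r(u)+r(v)\le d(u)-1+k-d(u)=k-1.
\]
By Lemma~\ref{lem:rounds}, (\ref{cutcolored}) holds.

\medskip

It remains to color the pieces, which can be done one at a time.  In a
piece, first color the classes outside the core, in decreasing order of
their distance to it.  Each edge has an uncolored adjacent class of the
piece at its turn, so it can be colored.  No such edge is incident with
an end of a path core or with a private vertex.  While the kept pairs
are uncolored, an extra edge has at least four uncolored neighbors, and
hence at least three available colors.  Therefore:
\begin{equation}\label{extra}
\mbox{The extra edges can be colored so as to avoid any two given
colors.}
\end{equation}
Whenever we use windows below, we first apply (\ref{extra}) to their
colors.  We distinguish four cases.

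\medskip

{\bf Case 1:} The core is an even cycle.  Color the extra edges.  What
remains is bipartite, of maximum degree $2$ in the light case and $4$ in
the heavy case.  By $(*)$ each edge has at least that many available
colors.  Lemmas~\ref{lem:rank} and~\ref{lem:rounds} complete the
coloring.

\medskip

{\bf Case 2:} The core is a path.  If it is light, or heavy with no
split pair, we use the windows given by rule (a) or (b) and apply
Lemma~\ref{lem:windows}.  If it has exactly one split pair, rule (b)
gives a window for each of its two lists, so the coloring extends by
Lemma~\ref{lem:split}.  If it has several split pairs, the same lemma
applies directly.

\medskip

{\bf Case 3:} The core is a light odd cycle.  Each edge has at least two
available colors.  So the cycle can be colored unless all its edges have
the same two available colors.  In that case all savings are zero.  Thus
this pair of colors and the sets of colors at the vertices form the
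family of rule (c).  But then the color blocked at $v$ appears on a cut
edge at $v$, a contradiction.

\medskip

{\bf Case 4:} The core is a heavy odd cycle.  Let $v$ be a treated
vertex.  If two colors are even at $v$, then the two blocked ones have
the windows $(0,b(c))$, which do not contain $m$.  So
Lemma~\ref{lem:windows}(ii) completes the coloring.  Hence we may assume
that every color $c$ received by a treated vertex $v$ has $b(c)$ odd.
Since $x_0=x_m=v$, the pair $(1,b(c))$ is then a window for $c$.

\medskip

First suppose that there is a split pair, and that it is $B_m$.  Once
$B_{m-1}$ is colored, the pairs $B_{m-2},\ldots,B_1,B_m$ form an open
chain, to which Lemma~\ref{lem:split} applies.  If there is a second
split pair, we choose the direction of the cycle so that this pair is
not $B_{m-1}$, and the lemma completes the coloring.

So let $B_m$ be the only split pair.  It is a double, so its treated end
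$v$ has at most five edges on the cycle.  Hence $v$ has a cut edge; let
$c$ be its color.  Color $B_{m-1}$, using $c$ if it is available.  If $c$
now appears at $x_{m-1}$, then it appears at both ends of $B_m$, and
$(m,m)$ is a window for $c$.  Otherwise $c\notin L_{m-1}$ or
$c\in C_{m-2}$.  In the first event $b(c)\le m-2$, since $b(c)$ is odd.
So in both events $(1,\min\{b(c),m-2\})$ is a window for $c$.  Each of
these windows is, after renumbering, a window of the open chain for
either list of $B_m$.  By Lemma~\ref{lem:split} the coloring extends.

\medskip

Finally suppose that there is no split pair.  Call a kept pair
\emph{relieved} if its edges satisfy $t-\sigma\le 1$ before the extra
edges are colored.  Suppose that two relieved pairs have no common
vertex.  One of the two arcs between them has an odd number of classes,
and the other has a positive even number.  Color the extra edges, and
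then the even arc in order.  The odd arc and the two relieved pairs can
then be colored by $(*)$ and Lemma~\ref{lem:oddpath}.

So we may assume that the relieved pairs cover at most three vertices.
There are at least four private vertices, so one of them, say $v$, is
incident with no relieved pair.

We check that $v$ has at least two cut edges.  This holds by
(\ref{middle}) if $v$ is middle.  Otherwise all its edges off the cycle
are cut, so it holds by (\ref{triples}) if $d(v)\ge 7$.  It can only fail
if $k=8$, $d(v)=6$, and $v$ is in a triple of the cycle.  This triple is
not relieved, so it has $t=2$ and its other end has degree $7$.  For
$k=8$ the only uncut classes at such a vertex are triples, so it is in
two triples of the cycle, contrary to (\ref{triples}).

Thus $v$ receives two colors, and both have odd windows.  Since $B_1$ is
not relieved, $(1,1)$ is a window for neither of them.  By
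Lemma~\ref{lem:windows}(ii) the coloring extends to the cycle.

\medskip

Hence all edges of $H$ can be colored.  This contradiction proves the
theorem.
\end{proof}

\section{Claw-free graphs}

We conclude by deducing Theorem~\ref{thm:main}, whose statement we
repeat.

\begin{theorem}
Every claw-free graph $G$ with $\Delta(G)\ge 9$ satisfies
$ch(G)\le\max\{\omega(G),\Delta(G)-1\}$.
\end{theorem}
\begin{proof}
If $\omega(G)\ge\Delta(G)$, this follows from Theorem~\ref{thm:brooks}.
So we need only consider graphs with $\omega(G)<\Delta(G)$, and by
Theorem~\ref{thm:red} we may assume that $G$ is the line-graph of a
multigraph $H$.  (A loop can be replaced by a pendant edge without
changing the line-graph.)  Let $k=\Delta(G)-1\ge 8$.  Every edge of $H$
has at most $k+1$ neighbors, and no $k+1$ edges are pairwise adjacent.
Theorem~\ref{thm:line} gives $ch(G)\le k$.
\end{proof}

\end{document}
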